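\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\OO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\sn}{\mathrm{sn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
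\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Maass space and CAP forms on $\OO(1,n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary positive definite even lattice of rank $n\ge3$ we study the theta lifting from vector valued Maass cusp forms to $\OO(1,n+1)$. We prove that it is injective, and that the cusp forms in its image are exactly those whose Fourier coefficients satisfy the Maass relations. For $n\ge4$, under a local condition on the lattice, a cusp form is a lift as soon as it has a Satake parameter of absolute value at least $p^{n/2-1}$ at a single split prime $p$. For the group $\OO(1,5)$ attached to any definite quaternion algebra, this gives the converse of the lifting theorem of Narita, Pitale and Wagh, a basis of the space of lifts, and multiplicity one for the representations they generate.
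\end{abstract}

\tableofcontents

\section{Introduction}

The examples of Kurokawa \cite{Kur} and of Howe and Piatetski-Shapiro \cite{HPS} show that cusp forms can violate the naive Ramanujan conjecture, and they led to the notion of CAP representations \cite{PS}. For the Saito--Kurokawa lifting one knows the image as well as the construction: it is cut out by the Maass relations among the Fourier coefficients. The classical proof goes through Jacobi forms, which are not available on real hyperbolic space.

Explicit liftings to real hyperbolic space were constructed by Pitale \cite{Pi} in dimension four, by Muto, Narita and Pitale \cite{MuNP} for the Hurwitz order, and by Li, Narita and Pitale \cite{LNP} for even unimodular lattices. Narita, Pitale and Wagh \cite{NPW} treated a maximal order in any definite quaternion algebra $B$. They showed that an Atkin--Lehner eigenform of level $d_B$ lifts to a non-zero cusp form on $\OO(1,5)$, and they computed the Hecke eigenvalues of the lift. Injectivity for all even unimodular lattices is due to Marshall, Narita and Pitale \cite{MaNP}. As far as we know, the image has been described by Fourier coefficients only for the Hurwitz order, by Wagh \cite{Wa}, who used the Jacquet--Langlands correspondence for $\GL_2(B)$. In this paper we settle both injectivity and the image for all lattices of rank at least three.

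We now state the results. Let $(L_0,Q)$ be a positive definite even lattice of rank $n\ge3$, with dual $L_0'$, and put $k=n/2$ and $D=L_0'/L_0$. Let $L$ be the sum of $L_0$ and a hyperbolic plane, and let $\cG$ and $\cH$ be the orthogonal groups of $L\otimes\Q$ and $L_0\otimes\Q$. Let $\Gamma$ be the kernel of $\OO(L)\to\OO(D)$. We write $\cS(\Gamma,\nu)$ for the space of cusp forms for $\Gamma$ on $(n+1)$-dimensional hyperbolic space with Laplace eigenvalue $k^2-\nu^2$. Each $h\in\cH(\A_f)$ gives a lattice $hL_0$ in the genus of $L_0$ and a cusp of $\Gamma$, at which $F\in\cS(\Gamma,\nu)$ has the expansion
\begin{equation}\label{expansion}
\sum_{0\ne\lambda\in hL_0'}A(h,\lambda)\,y^kK_\nu\big(4\pi\sqrt{Q(\lambda)}\,y\big)\,e((\lambda,x)),\qquad e(t)=e^{2\pi it}.
\end{equation}
The \emph{Maass space} $\cS^*(\Gamma,\nu)$ consists of those $F$ for which there is a function $c:D\times\Q_{>0}\to\C$ such that, for all $h$ and $\lambda$,
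\begin{equation}\label{maass}
A(h,\lambda)=\sum_{d\ge1,\ \lambda/d\in hL_0'}d^{k-1}\,c\big([h^{-1}\lambda/d],\,Q(\lambda)/d^2\big).
\end{equation}
Here $[\,\cdot\,]$ is the class in $D$. Nothing is assumed about the function $c$.

Let $S(\rho,\nu)$ be the space of Maass cusp forms of weight $k$ and eigenvalue $(1-\nu^2)/4$ for the Weil representation $\rho$ on $\C[D]$. In Section \ref{sec-lift} we attach to $f\in S(\rho,\nu)$ a theta lift $F_f$ which satisfies \eqref{maass}, with $c(\mu,m)$ the Fourier coefficients of $f$. Let $S^0(\rho,\nu)$ be the subspace of those $f$ for which $F_f$ is cuspidal. It is all of $S(\rho,\nu)$ unless $\nu=\pm(k-1)$, the parameter of holomorphic forms. Some statements use the condition
\begin{equation}\tag{U}\label{U}
L_0\otimes\Z_\ell\text{ represents every element of }\Z_\ell^\times,\text{ for every prime }\ell .
\end{equation}
It holds whenever $D$ is generated by $n-2$ elements, since $L_0\otimes\Z_\ell$ then has a unimodular binary summand. So it holds for unimodular lattices and for all maximal or Eichler orders.

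\begin{theorem}\label{thm1}
Let $L_0$ be any positive definite even lattice of rank $n\ge3$, and let $\nu\in\C$.
\begin{enumerate}[(1)]
\item The map $f\mapsto F_f$ is injective on $S(\rho,\nu)$.
\item It is an isomorphism from $S^0(\rho,\nu)$ onto the Maass space $\cS^*(\Gamma,\nu)$.
\item Assume \eqref{U}. If $F\in\cS(\Gamma,\nu)$ satisfies \eqref{maass} at the single cusp $h=1$, then $F$ is a lift.
\end{enumerate}
\end{theorem}

Part (2) is false for $n=2$; see Remark \ref{rank2}. The next theorem is a converse to the computation of the Hecke eigenvalues of a lift. We call a prime \emph{good} if it does not divide $|D|$.

\begin{theorem}\label{thm2}
Let $n\ge4$ and assume \eqref{U}. Let $p$ be a good prime at which $\cG$ is split, of rank $r=\lfloor k\rfloor+1$. Let $F\in\cS(\Gamma,\nu)$ be a non-zero eigenform of the Hecke algebra at $p$. The following are equivalent.
\begin{enumerate}[(a)]
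\item $F=F_f$ for some $f\in S^0(\rho,\nu)$.
\item The Satake parameters of $F$ at $p$ are $\beta^{\pm1},p^{\pm(k-1)},p^{\pm(k-2)},\dots,p^{\pm(k+1-r)}$ for some $\beta\in\C^\times$.
\item Some Satake parameter of $F$ at $p$ has absolute value at least $p^{k-1}$.
\end{enumerate}
\end{theorem}

Now take for $L_0$ a maximal order $\cO$ in a definite quaternion algebra $B$, as in \cite{NPW}. Then $\cG$ is split at every $p\nmid d_B$. Let $\cS_B$ be the sum over all $\nu$ of the spaces of cusp forms for the full group $\OO(L)$. Let $\mathfrak N$ be the set of cuspidal representations $\sigma$ of $\mathrm{PGL}_2(\A)$ which are generated either by a Maass newform of level $M\mid d_B$, or by a holomorphic newform of weight $2$ and level $M\mid d_B$ with $M\ne d_B$. For $p\nmid M$ let $\lambda_p=\alpha_p+\alpha_p^{-1}$ be the unitarily normalized Hecke eigenvalue of $\sigma$.

\begin{theorem}\label{thm3}
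\begin{enumerate}[(1)]
\item The forms in $\cS_B$ which satisfy \eqref{maass} for $h=1$ have a basis $\{F_\sigma\}_{\sigma\in\mathfrak N}$ consisting of lifts.
\item Each $F_\sigma$ is a Hecke eigenform at every prime. For $p\nmid d_B$ its Satake parameters are $\alpha_p^{\pm2},p^{\pm1},1,1$. For $p\mid d_B$ the generator $C_1^{(1)}$ of the Hecke algebra of \cite{NPW} has the eigenvalue
\[
p^3+p^2+p-1\quad(p\mid M),\qquad\qquad p^2\lambda_p^2-p^2-1\quad(p\nmid M).
\]
\item A form in $\cS_B$ with the same Hecke eigenvalues as $F_\sigma$ at almost all primes is a multiple of $F_\sigma$. The representation of $\cG(\A)$ generated by $F_\sigma$ is irreducible, occurs once in the cuspidal spectrum, and does not depend on $\cO$.
\item Let $F\in\cS_B$ be a Hecke eigenform which is not a multiple of any $F_\sigma$. Then there are a unitary cuspidal representation $\Pi$ of $\GL_4(\A)$ and a unitary Hecke character $\eta$ such that $F$ has the Satake parameters of $\wedge^2\Pi\otimes\eta^{-1}$ at almost all primes.
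\end{enumerate}
\end{theorem}

Part (3) proves the independence of the maximal order which is anticipated in the introduction of \cite{NPW}. By (4), the Ramanujan conjecture for $\GL_4$ would make every other eigenform tempered at almost all primes. The holomorphic members of $\mathfrak N$ are not covered by the construction in \cite{NPW}. For example, when $d_B=30$ the newform of level $15$ gives a cusp form with Laplace eigenvalue $3<4$, which is non-tempered at infinity as well.

Our methods differ from those of the papers above. The non-vanishing in \cite{NPW} uses Hecke eigenforms, and \cite{MaNP} uses the Rallis inner product formula. We use a positivity argument which needs no ramified local computation. For the injectivity of the Kudla--Millson lift in signature $(n,2)$, see \cite{Me} and the references there. For the image, we show that a counterexample would lift to a generic cuspidal representation of $\Mp_4$ with an impossible local component. The link between special Bessel periods and generic theta lifts is taken from Furusawa \cite{Fu}. Jiang and Soudry \cite{JS} used it to study CAP representations of split odd orthogonal groups. The detection of theta lifts by orthogonal periods is also a known device; see \cite{BM}.

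At the level of representations, Arthur's classification has been used to show that sufficiently non-tempered cusp forms are theta lifts \cite{BMM}, and to describe the discrete spectrum of even orthogonal groups of rank at most one \cite{CZ}. Our theorems concern individual forms of a given level and their Fourier coefficients, and the proofs do not use that classification. We do not prove Theorem \ref{thm2} for $n=3$. Without \eqref{U} we obtain a version of it up to a quadratic twist, in Proposition \ref{twist}.

Section \ref{sec-prelim} fixes notation and recalls the theta correspondence. The lift is constructed in Section \ref{sec-lift} and shown to be injective in Section \ref{sec-inj}. Section \ref{sec-periods} studies the cusp forms orthogonal to all lifts. Sections \ref{sec-maass}, \ref{sec-hecke} and \ref{sec-cap} complete the proofs of the three theorems.

\section{Preliminaries}\label{sec-prelim}

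\subsection{Orthogonal groups and modular forms}

Write $L=L_0\oplus\Z z\oplus\Z z'$, with $Q(\lambda+az+bz')=Q(\lambda)+ab$ and $(v,w)=Q(v+w)-Q(v)-Q(w)$. This is isometric to the negative of the form used in \cite{NPW}, so the group is the same. Put $V=L\otimes\Q$ and $V_0=L_0\otimes\Q$. A subscript $p$ denotes completion, and $\hat L=L\otimes\hat\Z$. The stabilizer $\cP$ of $\Q z$ consists of the products $\bn(x)\bm(t,h)$ with $x\in V_0$, $t\in\GL_1$ and $h\in\cH$, where
\begin{align*}
\bn(x)(\lambda+az+bz')&=\lambda+bx+\big(a-(x,\lambda)-bQ(x)\big)z+bz',\\
\bm(t,h)(\lambda+az+bz')&=h\lambda+taz+t^{-1}bz'.
\end{align*}
Put $\cN=\{\bn(x)\}$. Let $K_p$ be the kernel of $\OO(L_p)\to\OO(L_p'/L_p)$ and $K=\prod_pK_p$. Let $K_\infty\subset\cG(\R)$ be the stabilizer of the majorant $Q^+(\lambda+az+bz')=Q(\lambda)+(a^2+b^2)/2$. We write $\sn$ for the spinor norm, normalized so that the reflection in $w$ has spinor norm $Q(w)$. For a group $X$ over $\Q$ we give $[X]=X(\Q)\backslash X(\A)$ volume one.

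The group $K_p$ contains $\bn(L_{0,p})$, $\bm(\Z_p^\times,1)$ and the interchange of $z$ and $z'$. Hence strong approximation for $\Spin(V)$ gives $\cG(\A)=\cG(\Q)\cG(\R)K$. We may therefore view $\cS(\Gamma,\nu)$ as a finite dimensional space of right $KK_\infty$-invariant cusp forms on $\cG(\A)$.

The following is a local form of Eichler's criterion.

\begin{lemma}\label{orbit}
Let $w\in L_p'$ be primitive, and let $\lambda\in L_{0,p}'$ represent its class. Then $w$ is $K_p$-equivalent to a vector $\lambda+az+z'$. In particular the orbit $K_pw$ is determined by $[w]$ and $Q(w)$.
\end{lemma}
\begin{proof}
Write $w=\lambda_1+a_1z+b_1z'$. If $p$ divides $a_1$ and $b_1$, then $(x,\lambda_1)$ is a unit for some $x\in L_{0,p}$, and $\bn(x)$ makes $a_1$ a unit. Using the interchange and $\bm(\Z_p^\times,1)$ we arrange $b_1=1$. Now apply $\bn(\lambda-\lambda_1)$.
\end{proof}

If $p$ is good, then $L_{0,p}$ is unimodular of rank at least three and so splits off a hyperbolic plane. Thus $L_{0,p}$ represents every element of $\Z_p$ primitively. By the lemma applied to $L_{0,p}$, the primitive vectors of a given norm form one $\OO(L_{0,p})$-orbit. We also have $\cG(\Q_p)=\cP(\Q_p)K_p$ for good $p$.

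Let $\psi$ be the standard character of $\A/\Q$, with $\psi_\infty=e$, and put $\psi_\lambda(\bn(x))=\psi((\lambda,x))$. For any cusp form $F$ on $\cG(\A)$ and $0\ne\lambda\in V_0$ set
\[
F_\lambda(g)=\int_{[\cN]}F(ug)\overline{\psi_\lambda(u)}\,du.
\]
The coefficients in \eqref{expansion} are defined by
\[
F_\lambda\big(\bm(y,1)\bm(1,h)\big)=A(h,\lambda)\,y^kK_\nu\big(4\pi\sqrt{Q(\lambda)}\,y\big)\qquad(y\in\R_{>0},\ h\in\cH(\A_f)).
\]
Left invariance under $\cP(\Q)$ gives $A(\gamma h,\gamma\lambda)=A(h,\lambda)$ for $\gamma\in\cH(\Q)$. It also shows that right translation by $\bm(p^i,1)\in\cG(\Q_p)$ has the effect
\begin{equation}\label{shift}
A(h,\lambda)\longmapsto p^{-ik}A(h,p^i\lambda).
\end{equation}
Define $a(h,\lambda)$, supported on $\lambda\in hL_0'$, by
\[
A(h,\lambda)=\sum_{d\ge1}d^{k-1}a(h,\lambda/d).
\]
Then \eqref{maass} says that $a(h,\lambda)=c([h^{-1}\lambda],Q(\lambda))$. By Witt's theorem, $F$ lies in the Maass space if and only if
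\begin{equation}\label{maass2}
a(h,\lambda)=a(h',\lambda)\quad\text{whenever }\lambda\in hL_0'\cap h'L_0'\text{ and }[h^{-1}\lambda]=[h'^{-1}\lambda].
\end{equation}

\subsection{Satake parameters}

Let $r$ be the Witt index of $V_p$. Suppose that an irreducible representation $\pi_p$ of $\cG(\Q_p)$ is a constituent of the normalized induction from unramified characters $\chi_1,\dots,\chi_r$ of $\Q_p^\times$ and the trivial character of the anisotropic kernel. We call the $2r$ numbers $\chi_i(p)^{\pm1}$ its \emph{Satake parameters}. For good $p$, an \emph{eigenform at $p$} is a $K_p$-invariant cusp form which is an eigenvector of the Hecke algebra of $(\cG(\Q_p),K_p)$. It generates an irreducible unitary representation $\pi_p$ of this kind.

\begin{lemma}\label{recurrence}
Let $p$ be good and let $F\in\cS(\Gamma,\nu)$ be an eigenform at $p$. For large $i$, the sequence $A(h,p^i\lambda)$ is a linear combination of sequences $i^j\alpha^i$, where $\alpha$ runs over the Satake parameters.
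\end{lemma}
\begin{proof}
Let $\Lambda$ be an $(\cN(\Q_p),\psi_\lambda)$-equivariant functional on $\pi_p$. If $v=\bn(x)v'-v'$, then $\Lambda(\bm(p^i,1)v)=0$ for large $i$. So for any $v$, the sequence $\Lambda(\bm(p^i,1)v)$ eventually satisfies the recurrence given by the characteristic polynomial of $\bm(p,1)$ on the Jacquet module $(\pi_p)_{\cN}$. The roots of this polynomial are among the $p^{-k}\alpha$. Now use \eqref{shift}.
\end{proof}

\subsection{The theta correspondence}

For $j=1,2$ let $\omega_j$ be the Weil representation of $\Mp_{2j}(\A)\times\cG(\A)$ on Schwartz functions on $V(\A)^j$. For even $n$ it factors through $\Sp_{2j}(\A)$. Let $\chi_V$ be the character, genuine for odd $n$, such that the torus of $\Mp_2$ acts by $\phi(w)\mapsto\chi_V(t)|t|^{k+1}\phi(tw)$. For a cusp form $F$ on $\cG(\A)$ put
\[
\theta_j(F,\phi)(\tilde g)=\int_{[\cG]}F(g)\sum_{w\in V^j}(\omega_j(\tilde g)\phi)(g^{-1}w)\,dg .
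\]
We use three known results.
\begin{enumerate}[(T1)]
\item (Rallis \cite{Ral}.) Every $\theta_1(F,\phi)$ is cuspidal. If they all vanish, then every $\theta_2(F,\phi)$ is cuspidal. The first assertion uses $\int_{[\cG]}F=0$, which holds since $V$ is isotropic.
\item (M{\oe}glin \cite{Moe} for even $n$, Jiang--Soudry \cite{JS} for odd $n$.) If the theta lift of an irreducible cuspidal representation $\pi$ of $\cG(\A)$ is non-zero and cuspidal, then lifting it back with the complex conjugate kernel gives $\pi$.
\item (Kudla \cite{Ku}.) Let $j\le r$, and let $\Sigma_p$ be an irreducible constituent of the principal series $\Ind(\chi_V\beta_1\otimes\dots\otimes\chi_V\beta_j)$ of $\Mp_{2j}(\Q_p)$, with $\beta_i$ unramified. If $\pi_p$ is irreducible and $\Sigma_p\otimes\pi_p$ is a quotient of $\omega_{j,p}$, then the Satake parameters of $\pi_p$ are
\[
\beta_1(p)^{\pm1},\dots,\beta_j(p)^{\pm1},\quad p^{\pm(k-j)},p^{\pm(k-j-1)},\dots,p^{\pm(k+1-r)}.
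\]
\end{enumerate}

\section{Vector valued modular forms and theta lifts}\label{sec-lift}

Let $\rho$ be the Weil representation of $\Mp_2(\Z)$ on $\C[D]=\bigoplus_\mu\C e_\mu$, as in \cite{Bo}. Let $\tau=u+iv$ lie in the upper half plane $\mathfrak h$. We use the unitary automorphy factor $((c\tau+d)/|c\tau+d|)^k$. A form $f=\sum f_\mu e_\mu\in S(\rho,\nu)$ has the expansion
\[
f_\mu(\tau)=\sum_{0\ne m\in Q(\mu)+\Z}c(\mu,m)\,|m|^{-1/2}\,W_{\mathrm{sgn}(m)k/2,\,\nu/2}(4\pi|m|v)\,e(mu).
\]
Let $g_\tau\in\Mp_2(\R)$ be the usual upper triangular element taking $i$ to $\tau$. Adelically, $f$ is a family of cusp forms $\varphi_\mu$ of weight $k$ on $\Mp_2(\A)$ with $\varphi_\mu(g_\tau)=f_\mu(\tau)$. The map $1_{\mu+\hat L_0}\mapsto\varphi_\mu$ intertwines the Weil representation of $\Mp_2(\hat\Z)$ with right translation.

For $g\in\cG(\A)$ define
\begin{align*}
\Theta(\tau,g)&=v^{(k+1)/2}\sum_{\mu\in D}\ \sum_{w\in V\cap g_f(\mu+\hat L)}e(uQ(w))\,e^{-2\pi vQ^+(g_\infty^{-1}w)}\,e_\mu,\\
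F_f(g)&=\frac1{8\pi^{k/2}}\int_{\SL_2(\Z)\backslash\mathfrak h}\langle f(\tau),\Theta(\tau,g)\rangle\,\frac{du\,dv}{v^2}.
\end{align*}
The kernel has weight $k$ and type $\rho$ in $\tau$ \cite[Theorem 4.1]{Bo}. The lift is a function of moderate growth on $\cG(\Q)\backslash\cG(\A)/KK_\infty$. For $h\in\cH(\A_f)$ put
\[
\vartheta_h(\tau)=v^{k/2}\sum_{\lambda\in hL_0'}e(Q(\lambda)\tau)\,e_{[h^{-1}\lambda]} .
\]

\begin{proposition}\label{lift}
The function $F_f(\bn(x)\bm(y,1)\bm(1,h))$ is the sum of $(8\pi^{k/2})^{-1}\langle f,\vartheta_h\rangle\,y$ and the series \eqref{expansion}, with coefficients given by \eqref{maass}. If $\nu\ne\pm(k-1)$, then $F_f$ is a cusp form.
\end{proposition}
\begin{proof}
This is a case of \cite[Theorem 7.1]{Bo}; we recall the computation to fix the normalization. Poisson summation in the coordinate of $z$ writes $\Theta$ as $y\vartheta_h$ plus the Poincar\'e series, summed over all coprime bottom rows, of
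\[
y\,v^{k/2}\sum_{d\ge1}e^{-\pi d^2y^2/v}\sum_{\lambda\in hL_0'}e\big(Q(\lambda)\tau-d(\lambda,x)\big)\,e_{[h^{-1}\lambda]}.
\]
Unfold against $f$ and put $m=Q(\lambda)$. The pair $(d,\lambda)$ contributes $2y\,c([h^{-1}\lambda],m)\,e((d\lambda,x))$ times
\[
m^{-1/2}\int_0^\infty W_{k/2,\nu/2}(4\pi mv)\,e^{-2\pi mv-\pi d^2y^2/v}\,v^{k/2-2}\,dv=4\pi^{k/2}(dy)^{k-1}K_\nu(4\pi\sqrt m\,dy).
\]
This identity follows by taking Mellin transforms in $y$. Collecting the terms with the same $d\lambda$ gives \eqref{maass}.

At an arbitrary cusp, the same theorem of Borcherds gives the constant term as $y$ times a Petersson product of $f$ with $v^{k/2}$ times a holomorphic theta series of weight $k$. Comparing Laplace eigenvalues, we see that this product is zero unless $\nu=\pm(k-1)$.
\end{proof}

Thus $S^0(\rho,\nu)$ is mapped into $\cS^*(\Gamma,\nu)$. For good $p$, the space $S(\rho,\nu)$ has a basis of Hecke eigenforms at $p$. The components $\varphi_\mu$ of such an eigenform generate copies of the unramified constituent of some $\Ind(\chi_V\beta)$. Let $F$ be an eigenform at $p$ with $\langle F,F_f\rangle\ne0$. This inner product gives a non-zero invariant pairing between the local representations and $\omega_{1,p}$. By (T3), the Satake parameters of $F$ are
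\begin{equation}\label{satake}
\beta(p)^{\pm1},\ p^{\pm(k-1)},\dots,p^{\pm(k+1-r)}.
\end{equation}
In particular a cuspidal lift of an eigenform is an eigenform, and (a) implies (b) in Theorem \ref{thm2}.

\section{Non-vanishing of the lift}\label{sec-inj}

The coefficients \eqref{maass} involve $c(\mu,m)$ only when $m>0$ and $m$ is represented by $\mu+L_{0,p}$ for all $p$. We have to show that these coefficients determine $f$. In this section $u(b)$ denotes the upper triangular unipotent element of $\Mp_2$ with entry $b$.

\begin{lemma}\label{positive}
Let $\varphi\ne0$ be a cusp form on $\Mp_2(\A)$ of weight $k>0$. Then $\varphi(g_\tau)$ has a non-zero Fourier coefficient of positive index.
\end{lemma}
\begin{proof}
By strong approximation, $\varphi$ restricts to a non-zero function on $\Gamma_1\backslash\Mp_2(\R)$, with $\Gamma_1$ of finite index in $\Mp_2(\Z)$. Suppose that only negative indices occur. Let $\eta$ be a Schwartz function such that $\xi\mapsto\int\eta(b)e(\xi b)\,db$ is supported in $(0,\infty)$. Since $g_\tau u(b)=g_{\tau+vb}$, the function $g\mapsto\int\eta(b)\varphi(gu(b))\,db$ vanishes at every $g_\tau$. It is left $\Gamma_1$-invariant and has a central character. As $\Gamma_1\infty$ is dense in $\mathbb P^1(\R)$, it vanishes identically.

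Hence the spectral measure of $\varphi\in L^2(\Gamma_1\backslash\Mp_2(\R))$ under $u(\R)$ is supported in $(-\infty,0]$. So $\langle-iX\varphi,\varphi\rangle\le0$ for $X=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. On the other hand $X-{}^tX$ acts on $\varphi$ by $ik$, and $X+{}^tX$ changes the weight by $\pm2$. Therefore $\langle-iX\varphi,\varphi\rangle=\frac k2\|\varphi\|^2>0$, a contradiction.
\end{proof}

Let $S$ be the set of primes dividing $2|D|$, and put $\Q_S=\prod_{p\in S}\Q_p$ and $\Z_S=\prod_{p\in S}\Z_p$.

\begin{lemma}\label{abel}
Let $\Phi\ne0$ be a positive definite, $\SL_2(\Z_S)$-biinvariant function on $\SL_2(\Q_S)$. Suppose that $\Phi(\mathrm{diag}(t,t^{-1}))\ll\prod_{p\in S}|t_p|^k$ for $t\in\Z_S\cap\Q_S^\times$, with $k>1$. Then $\int_{\Q_S}\Phi(u(b))\,db>0$.
\end{lemma}
\begin{proof}
Since $k>1$, the function $\Phi$ is square integrable and is integrable against Harish-Chandra's function $\Xi$. So its spherical transform $\hat\Phi$ is a continuous function on the compact torus of unitary unramified characters. It is the Fourier series of the Satake transform of $\Phi$, and the integral in question is its constant term, that is, the mean value of $\hat\Phi$.

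Positive definiteness gives $\int\hat\Phi\,|\hat T|^2\,d\mu_{\rm Pl}\ge0$ for all $T$ in the spherical Hecke algebra. The $\hat T$ are dense in the Weyl invariant continuous functions, and the Plancherel measure has full support. Hence $\hat\Phi\ge0$. Finally $\hat\Phi\ne0$ by the Plancherel formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(1)]
Let $f\ne0$. Write $1_\mu$ for the characteristic function of $\mu+L_0\otimes\Z_S$, and consider the non-zero vector
\[
\mathcal F=\sum_{\mu\in D}\varphi_\mu\otimes\overline{1_\mu}.
\]
It lies in the tensor product of $L^2(\SL_2(\Q)\backslash\Mp_2(\A))$ with the conjugate of the Weil representation on $L^2(V_0\otimes\Q_S)$. This tensor product is a unitary representation of the linear group $\SL_2(\Q_S)$, and $\SL_2(\Z_S)$ fixes $\mathcal F$. The torus acts in the Weil representation by $\phi(x)\mapsto|t|^k\phi(tx)$, up to a unitary character. So $\Phi(g)=\langle g\mathcal F,\mathcal F\rangle$ satisfies the hypothesis of Lemma \ref{abel}.

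Let $\sigma_\mu$ be the spectral measure of $\varphi_\mu$ under $u(\Q_S)$, and put $G_\mu(b)=\int1_\mu(x)\psi(bQ(x))\,dx$. The Gauss integral $G_\mu(b)$ is $O(\prod_p\max(1,|b_p|)^{-k})$, hence integrable. So the image of the measure $1_\mu(x)\,dx$ under $Q$ has a continuous density $\delta_\mu$, the Fourier transform of $G_\mu$. The $1_\mu$ have disjoint supports, and therefore
\[
0<\int_{\Q_S}\Phi(u(b))\,db=\sum_\mu\int_{\Q_S}\langle u(b)\varphi_\mu,\varphi_\mu\rangle\,\overline{G_\mu(b)}\,db=\sum_\mu\int_{\Q_S}\delta_\mu\,d\sigma_\mu .
\]
It follows that $\sigma_\mu(\Omega)>0$ for some $\mu$ and some compact open set $\Omega\subset\{\delta_\mu>0\}\subset Q(\mu+L_0\otimes\Z_S)$.

The spectral projection of $\varphi_\mu$ to $\Omega$ is a finite combination of translates by $u(\Q_S)$. It is a non-zero cusp form of weight $k$, and its Fourier expansion is the part of that of $f_\mu$ with $m\in\Omega$. By Lemma \ref{positive}, $c(\mu,m)\ne0$ for some positive rational $m\in\Omega$. For $p\notin S$ we have $m\in\Z_p=Q(L_{0,p})$. So $m$ is represented by $\mu+L_{0,p}$ for every $p$. By the theorems of Hasse--Minkowski and Witt there are $\lambda\in V_0$ and $h\in\cH(\A_f)$ with $Q(\lambda)=m$ and $h^{-1}\lambda\in\mu+\hat L_0$. For $F_f$ we then have $a(h,\lambda)=c(\mu,m)\ne0$.
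\end{proof}

\section{Periods of cusp forms}\label{sec-periods}

\subsection{Orthogonal periods}

For $m\in\Q^\times$ let $X_m\subset V$ be the quadric $Q=m$. Choose $w_0\in X_m(\Q)$, with stabilizer $\cG_{w_0}$. For a cusp form $F$ on $\cG(\A)$, of any level, put
\[
\Per_F(g^{-1}w_0)=\int_{[\cG_{w_0}]}F(g_1g)\,dg_1\qquad(g\in\cG(\A)).
\]
By Witt's theorem this is a bounded continuous function on $X_m(\A)$, independent of $w_0$. It satisfies $\Per_F(tw)=\Per_F(w)$ for $t\in\Q^\times$. We call $F$ \emph{period-free} if $\Per_F$ vanishes on every $X_m(\A)$. This property is preserved by right translation. Unfolding shows that the $m$-th Fourier coefficient of $\theta_1(F,\phi)$ is a positive multiple of
\begin{equation}\label{unfold1}
\int_{X_m(\A)}(\omega_1(\tilde g)\phi)(w)\,\Per_F(w)\,dw.
\end{equation}
So by (T1), all $\theta_1(F,\phi)$ vanish when $F$ is period-free.

\begin{proposition}\label{complement}
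The orthogonal complement of $\{F_f:f\in S^0(\rho,\nu)\}$ in $\cS(\Gamma,\nu)$ is the subspace of period-free forms.
\end{proposition}
\begin{proof}
For $F\in\cS(\Gamma,\nu)$ put $F^*(\tau)=\int_{[\cG]}F(g)\Theta(\tau,g)\,dg$. Then $\langle F_f,F\rangle$ is a fixed non-zero multiple of $\langle f,F^*\rangle$. The form $F^*$ is cuspidal by (T1). It is orthogonal to $S(\rho,\nu')$ for $\nu'\ne\pm\nu$, so it lies in $S(\rho,\nu)$. In fact it lies in $S^0(\rho,\nu)$: this is automatic unless $\nu=\pm(k-1)$, and in that case it follows from (T2). Thus $F$ lies in the orthogonal complement if and only if $F^*=0$. This certainly holds if $F$ is period-free.

Suppose that $F$ is not period-free. After scaling, there is $w\in X_m(\A)$ with $w_f\in\hat L'$ and $\Per_F(w)\ne0$. The values of $Q$ on $\hat L'$ have bounded denominator, so we may take $|m|$ minimal. Then $\Per_F$ vanishes at every point of $X_m(\A)$ whose finite part lies in $\ell\hat L'$ for some prime $\ell$. Put $\mu=[w_f]$. By Lemma \ref{orbit}, the vectors of norm $m$ in $\mu+\hat L$ which are primitive at every prime form the single open orbit $Kw_f$. By \eqref{unfold1}, the $m$-th coefficient of $F^*_\mu$ is a positive multiple of
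\[
\int_{X_m(\R)}e^{-2\pi vQ^+(x)}\,\Per_F(x,w_f)\,dx .
\]
The group $K_\infty\simeq\OO(n+1)\times\OO(1)$ is transitive on the level sets of $Q^+$ in $X_m(\R)$. So $\Per_F(x,w_f)$ is a non-zero continuous function of $Q^+(x)$. By the uniqueness of Laplace transforms, the integral is not identically zero in $v$. Hence $F^*\ne0$.
\end{proof}

\subsection{Bessel periods}

For $0\ne\lambda\in V_0$ let $\lambda^\perp$ be its orthogonal complement in $V_0$, and let $\cH_\lambda=\OO(\lambda^\perp)$. The special Bessel period of $F$ is
\[
B_\lambda F(g)=\int_{[\cH_\lambda]}F_\lambda(\bm(1,h)g)\,dh .
\]
The standard maximal unipotent subgroup of $\Sp_4$ acts in $\omega_2$ by
\[
\phi(w_1,w_2)\longmapsto\psi\big(b_1Q(w_1)+b_2(w_1,w_2)+b_3Q(w_2)\big)\,\phi(w_1,w_2+sw_1).
\]
Let $\Psi_m$ be its generic character $\psi(mb_3-s)$. The next lemma adapts the computation of \cite{Fu}.

\begin{lemma}\label{whittaker}
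Let $p$ be good, and let $F$ be a $K_p$-invariant cusp form with $B_\lambda F\ne0$. Put $m=Q(\lambda)$. Then some $\theta_2(F,\phi)$ is unramified at $p$ and has a non-zero $\Psi_m$-Whittaker function.
\end{lemma}
\begin{proof}
Integration over $b_1,b_2,b_3$ restricts the theta series to the pairs with $Q(w_1)=(w_1,w_2)=0$ and $Q(w_2)=m$. Integration over $s$ removes those with $w_1=0$. The remaining pairs form the $\cG(\Q)$-orbit of $(z,\lambda)$, whose stabilizer is $R=\bn(\lambda^\perp)\bm(1,\cH_\lambda)$. We have $(z,\lambda+sz)=\bn(x)^{-1}(z,\lambda)$ whenever $(x,\lambda)=s$. So the value of the Whittaker function at the identity unfolds to
\begin{equation}\label{unfold2}
\int_{R(\A)\backslash\cG(\A)}\phi(g^{-1}z,g^{-1}\lambda)\,B_\lambda F(g)\,dg.
\end{equation}

Let $\ell$ be a good prime at which $F$ is $K_\ell$-invariant, and fix the components of $g$ away from $\ell$. Take $g_\ell=\bn(x)\bm(t,h)$, so that
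\[
g_\ell^{-1}z=t^{-1}z,\qquad g_\ell^{-1}\lambda=h^{-1}\lambda+t^{-1}(x,\lambda)z .
\]
Let $i$ be the valuation of $t$, and let $j$ be such that $\ell^jh^{-1}\lambda$ is primitive in $L_{0,\ell}$. Since $\ell^{2j}m\in\Z_\ell$, the integer $j$ is bounded below. It determines $\cH_\lambda(\Q_\ell)\,h\,\OO(L_{0,\ell})$, by the remarks after Lemma \ref{orbit}. Hence $B_\lambda F(g)=\psi((x,\lambda))B(i,j)$, where $B(i,j)=0$ for $i<j$.

Let $\phi^{a,b}_\ell$ be the characteristic function of $\ell^{-a}L_\ell\times\ell^{-b}L_\ell$. It imposes $i\le a$, $j\le b$ and $(x,\lambda)\in\ell^{i-b}\Z_\ell$. The integral over $(x,\lambda)$ vanishes unless $i\ge b$. So the integral at $\ell$ in \eqref{unfold2} equals
\begin{equation}\label{triangular}
\sum_{j\le b\le i\le a}C_{ij}\,B(i,j),\qquad C_{ij}>0,
\end{equation}
where $j$ runs over the values that occur. If $\lambda\in L_{0,\ell}$, $m\in\Z_\ell^\times$ and $a=b=0$, this is just the value at $g_\ell=1$.

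Choose $g_0$ with $B_\lambda F(g_0)\ne0$, and use $\phi_\ell^{0,0}$ outside a large finite set of places. At $p$, keeping the other components of $g_0$ fixed, choose $(a,b)$ with $B(a,b)\ne0$, first with $b$ minimal and then with $a$ minimal. For $\phi_p^{a,b}$ the sum \eqref{triangular} has exactly one non-zero term. At the finitely many remaining places, $R\backslash\cG$ is locally closed in $V^2$. So a function concentrated near $g_0^{-1}(z,\lambda)$ at these places makes \eqref{unfold2} non-zero. By continuity we may replace $\phi_\infty$ by a polynomial times the Gaussian. Finally, $\phi_p^{a,b}$ is a multiple of a translate of the unramified vector $\phi_p^{0,0}$ under the torus of $\Mp_4(\Q_p)$.
\end{proof}

We need two facts about an irreducible unramified unitary representation $\Sigma_p$ which is a constituent of $\Ind(\chi_V\beta_1\otimes\chi_V\beta_2)$.
\begin{enumerate}[(G1)]
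\item For $\Sp_4(\Q_p)$: if $\Sigma_p$ is generic, then $p^{-1}<|\beta_i(p)|<p$. This is contained in the classification of the generic unitary dual \cite{LMT}.
\item For genuine representations of $\Mp_4(\Q_p)$, with $p$ odd: if some $|\beta_i(p)|^{\pm1}$ is at least $p^{3/2}$, then $\Sigma_p$ is an even Weil representation, and so is not generic. This is contained in the classification \cite{HM}.
\end{enumerate}

\begin{proposition}\label{key}
Let $p$ be good, and let $F$ be a cusp form of any level which is an eigenform at $p$ and has $p^{k-1}$ as a Satake parameter. Suppose that $B_\lambda F\ne0$. If $n=3$, suppose also that $\lambda^\perp$ is anisotropic over $\Q_p$. Then $F$ is not period-free.
\end{proposition}
\begin{proof}
Suppose that $F$ is period-free, and put $m=Q(\lambda)$. By (T1), the form given by Lemma \ref{whittaker} is cuspidal. One of its irreducible components $\Sigma$ is $\Psi_m$-generic and unramified at $p$, and $\Sigma_p$ is unitary. We have $r\ge2$, so (T3) applies with $j=2$. The number $p^{k-1}$ is not among $p^{\pm(k-2)},\dots,p^{\pm(k+1-r)}$. So we may assume that $\beta_2(p)=p^{k-1}$. For even $n$ this contradicts (G1). For odd $n$ the order of $D$ is even, so $p$ is odd, and for $n\ge5$ we contradict (G2).

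Let $n=3$. Write $V_{0,p}$ as the sum of a hyperbolic plane and a line with form $m_0x^2$. Then $\chi_V$ is the character attached to this line. So the unramified constituent of the representation $\Ind(\chi_V|\cdot|^{-1/2})$ of $\Mp_2(\Q_p)$ is the even Weil representation $\omega^+$ of the line. Hence $\Sigma_p$ is a constituent of the representation induced from $\chi_V\beta_1\otimes\omega^+$. By the heredity of Whittaker functionals, $\omega^+$ has a functional equivariant for $b_3\mapsto\psi(mb_3)$. This forces $m\in m_0\Q_p^{\times2}$. By Witt cancellation $\lambda^\perp$ is then hyperbolic over $\Q_p$, contrary to the hypothesis.
\end{proof}

\section{The Maass space}\label{sec-maass}

\subsection{The image of the lift}

\begin{proof}[Proof of Theorem \ref{thm1}(2)]
The cuspidal lifts lie in the Maass space. By Proposition \ref{complement}, it suffices to show that a period-free $F\in\cS^*(\Gamma,\nu)$ is zero. Suppose that $A(h,\lambda)\ne0$. Choose a good prime $p$ such that $h_p^{-1}\lambda$ is primitive in $L_{0,p}$. If $n=3$, we also require that the definite binary space $\lambda^\perp$ be anisotropic over $\Q_p$. There are infinitely many such primes.

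Since $L_{0,p}$ represents $p^2Q(\lambda)$ primitively, there is $h'\in\cH(\A_f)$, equal to $h$ away from $p$, such that $p\,h_p'^{-1}\lambda$ is primitive. Compare the sums \eqref{maass} for $(h,p^i\lambda)$ and $(h',p^i\lambda)$. Their terms agree, except that the first also contains the terms with $p^i\mid d$. Therefore
\begin{equation}\label{difference}
A(h,p^i\lambda)-A(h',p^i\lambda)=p^{i(k-1)}A(h,\lambda)\qquad(i\ge0).
\end{equation}
Decompose $F$ into eigenforms at $p$ with distinct eigenvalues. Each of them is a combination of right translates of $F$ by $\cG(\Q_p)$, so it is period-free. By \eqref{difference} and Lemma \ref{recurrence}, one of them, say $F'$, has $p^{k-1}$ as a Satake parameter and has $F'_\lambda$ not identically zero on $\cP(\A)$.

By \eqref{maass} we have $A(h_0h_1,t\lambda)=A(h_1,t\lambda)$ for $h_0\in\cH_\lambda(\A_f)$, $h_1\in\cH(\A_f)$ and $t\in\Q^\times$. So the restriction of $F_\lambda$ to $\cP(\A)KK_\infty$ is left invariant under $\bm(1,\cH_\lambda(\A))$. This set is stable under right multiplication by $\cG(\Q_p)=\cP(\Q_p)K_p$. Hence $F'_\lambda$ has the same invariance, and $B_\lambda F'=F'_\lambda$ on this set. Thus $B_\lambda F'\ne0$, which contradicts Proposition \ref{key}.
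\end{proof}

\begin{remark}\label{rank2}
Take $L_0=\Z[i]$, so that $n=2$ and $\OO(L)/\{\pm1\}$ is the extension of $\mathrm{PGL}_2(\Z[i])$ by complex conjugation. Let $F$ be the base change to $\Q(i)$ of a Maass eigenform $\sigma$ of level one. Then $a(1,\lambda)$ is a multiplicative function of the ideal $(2\lambda)$. The Hecke relation $\lambda_{p^a}\lambda_{p^b}-\lambda_{p^{a-1}}\lambda_{p^{b-1}}=\lambda_{p^{a+b}}$ at split primes shows that it depends only on the norm. The genus has one class, so $F$ satisfies \eqref{maass}. If $F$ were a lift, (T3) would give a cuspidal $\sigma'$ on $\GL_2$ with $(\mathrm{Ad}\,\sigma'\otimes\chi_{-4})\boxplus1=\mathrm{Ad}\,\sigma\boxplus\chi_{-4}$. This is impossible because $\mathrm{Ad}\,\sigma$ is cuspidal.
\end{remark}

\subsection{Relations at one cusp}

A cusp form is determined by its expansion at one cusp. We use this to turn relations at one cusp into identities between right translates, which then hold at the other cusps.

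\begin{proof}[Proof of Theorem \ref{thm1}(3)]
Assume that $a(1,\lambda)$ depends only on $[\lambda]$ and $Q(\lambda)$. We prove \eqref{maass2}. Put $\cH^0=\SO(V_0)$ and $K_0=\{h\in\cH^0(\A_f):\bm(1,h)\in K\}$. A reflection in a vector of $L_{0,\ell}$ of unit norm acts trivially on $D$. So by \eqref{U} we may assume that $h,h'\in\cH^0(\A_f)$. For the same reason $\sn(K_0)\supset\hat\Z^\times$.

\emph{Step 1.} Let $\gamma\in\cH^0(\Q)\subset\cH^0(\A_f)$, and put $\Lambda=\{x\in\hat L_0':\gamma^{-1}x-x\in\hat L_0\}$. We claim that
\begin{equation}\label{step1}
a(h\gamma,\lambda)=a(h,\lambda)\qquad\text{for }h\in\cH^0(\A_f),\ h^{-1}\lambda\in\Lambda.
\end{equation}
For $h=1$ this is our assumption. Let $T$ be a finite set of primes outside which $\gamma$ lies in $K_0$. By \eqref{shift}, a combination $F^T$ of translates of $F$ by elements $\bm(t,1)$ has the coefficients
\[
A^T(h,\lambda)=\sum_{(d,T)=1}d^{k-1}a(h,\lambda/d).
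\]
If $h^{-1}\lambda\in\Lambda$ and $d$ is prime to $T$, then either $h^{-1}\lambda/d\in\Lambda$ or $a(h,\lambda/d)=a(h\gamma,\lambda/d)=0$. So for each $h$, the claim \eqref{step1} is equivalent to the same claim for $A^T$.

Let $E$ be the average of $F^T(g\,\bm(1,\gamma))-F^T(g)$ over right translations by $\bn(x)$, with $x$ in the dual lattice of $\Lambda$. Its coefficients are
\[
1_\Lambda(h^{-1}\lambda)\big(A^T(h\gamma,\lambda)-A^T(h,\lambda)\big).
\]
They vanish for $h=1$, so $E$ vanishes on $\cG(\Q)\cG(\R)$. Also $E$ is right invariant under $\bm(\hat\Z^\times,1)$. By strong approximation $E$ vanishes on $\SO(V)(\A)$, which proves \eqref{step1}.

Since $K_0$ changes neither $a$ nor the classes in $D$, it follows that \eqref{maass2} holds whenever $h^{-1}h'$ lies in $Y=K_0\cH^0(\Q)K_0$.

\emph{Step 2.} Let $h,h',\lambda$ be as in \eqref{maass2}. Choose a good prime $q$ such that $\lambda^\perp$ is isotropic over $\Q_q$ and $h_q,h_q'$ lie in $K_0$. We may take $h_q=h'_q=1$. Let $s\in\cH_\lambda(\Q_q)$ act by $q^2$ and $q^{-2}$ on a hyperbolic plane in $\lambda^\perp$, and trivially on its complement. We claim that for each $b\in\cH^0(\A_f)$ we have $bs^j\in Y$ for large $j$.

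Let $\Omega\subset[\cH^0]$ be the image of $\cH^0(\R)K_0$. The elements $s^j$ come from $\Spin(V_0)(\Q_q)$ and tend to infinity in each of its simple factors. By the Howe--Moore theorem they converge weakly on $L^2([\cH^0])$ to the projection onto the $\Spin(V_0)(\Q_q)$-invariants. The projection of $1_\Omega$ is invariant under $\cH^0(\R)K_0$, and under $\Spin(V_0)(\A)$ by strong approximation. Since $\sn(\cH^0(\Q))=\Q_{>0}$ and $\sn(K_0)\supset\hat\Z^\times$, it is constant. Hence $\mathrm{vol}(\Omega bs^j\cap\Omega)\to\mathrm{vol}(\Omega)^2>0$, which proves the claim.

Put $h''=hs^j$ with $j$ large. Then $h''^{-1}\lambda=h^{-1}\lambda$, and both $h^{-1}h''$ and $h'^{-1}h''$ lie in $Y$. Step 1 gives $a(h,\lambda)=a(h'',\lambda)=a(h',\lambda)$. So $F$ lies in the Maass space, and it is a lift by part (2).
\end{proof}

\section{Hecke theory at one prime}\label{sec-hecke}

In this section $n\ge4$ and $p$ is a good prime at which $\cG$ is split. The \emph{string} $(l,\zeta,\alpha)$, with $l\ge1$, $|\zeta|=1$ and $\alpha\in\R$, is the list of the $l$ numbers
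\[
\zeta p^{\alpha+(l-1)/2},\ \zeta p^{\alpha+(l-3)/2},\ \dots,\ \zeta p^{\alpha-(l-1)/2}.
\]
Its dual is $(l,\zeta^{-1},-\alpha)$. We use the following consequence of the classification of the unramified unitary dual \cite{MT}. The Satake parameters of an irreducible unramified unitary representation of $\cG(\Q_p)$ form a union of strings with $|\alpha|<1$, stable under duality, such that:
\begin{itemize}
\item if $|\alpha|\ge1/2$, then $l\equiv n-1\pmod 2$ and at least three of the strings have length $l$;
\item a self-dual string with $l\not\equiv n-1\pmod2$ occurs an even number of times.
\end{itemize}

\begin{lemma}\label{jacquet}
Let $\pi_p$ be irreducible, unramified and unitary, with a Satake parameter of absolute value at least $p^{k-1}$. Suppose that its space $J$ of $(\cN(\Q_p),\psi_\lambda)$-coinvariants is non-zero, where $0\ne\lambda\in V_0$. Then there is an unramified character $\eta$ with $\eta^2=1$ such that $\pi_p\otimes(\eta\circ\sn)$ has $p^{k-1}$ as a Satake parameter and $\cH_\lambda(\Q_p)$ acts on $J$ by $\eta\circ\sn$.
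\end{lemma}
\begin{proof}
Some string has $\alpha\ge0$ and $\alpha+(l-1)/2\ge k-1$. If $\alpha\ge1/2$, then $l>n-3$, and so $l\ge n-1$ by parity. This is impossible, because there are at most $n+2<3(n-1)$ parameters. So $\alpha<1/2$, and again $l\ge n-1$.

We use that twisted coinvariants form an exact functor. We also use that, for a representation induced from a character, a locally closed $\cN$-stable part of the flag variety contributes nothing if $\psi_\lambda$ is non-trivial on the stabilizer of each of its points.

Suppose that a second string has length $l$. Then $n=4$ and $l=3$. The parameters $1$ and $-1$ have even multiplicity, so the two strings are dual to each other. Hence $\pi_p$ is a constituent of a representation induced from a character of the stabilizer of a maximal isotropic subspace. For any such subspace $W$, the image $W_0$ of $W\cap z^\perp$ in $V_{0,p}$ is maximal isotropic, and $\bn(W_0)$ stabilizes $W$. Since $Q(\lambda)\ne0$, we have $\lambda\notin W_0=W_0^\perp$. So $J=0$, contrary to the hypothesis.

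Thus the string is the only one of its length. It is self-dual, so $\alpha=0$ and $\zeta=\pm1$, and $l\equiv n-1\pmod2$. Put $\eta(p)=\zeta$. Twisting by $\eta\circ\sn$ multiplies all parameters by $\zeta$, so we may assume that $\zeta=1$. The parameters then include $p^{k-1},p^{k-2},\dots,p^{1-k}$. As $1$ has even multiplicity, they are of the form \eqref{satake}. So $\pi_p$ is a constituent of $\Ind_{\cP}^{\cG}(\beta\otimes1)$, whose flag variety is the set of isotropic lines.

A line outside the open $\cN$-orbit is spanned by a vector $x_0+az$ with $Q(x_0)=0$. It is fixed by $\bn(x_0^\perp)$, on which $\psi_\lambda$ is non-trivial. The open orbit contributes the coinvariants of $C_c^\infty(V_{0,p})$. These form a line on which $\cH_\lambda(\Q_p)$ acts trivially.
\end{proof}

Consider the compact abelian group
\[
C=\Big(\prod_{v\le\infty}\{\pm1\}\Big)\big/\{\pm1\}\ \times\ \A^\times/\Q^\times\A^{\times2}.
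\]
Through $(\det,\sn):\cG(\A)\to C$, each character $\xi$ of $C$ is an automorphic character of $\cG(\A)$ of order at most two. The next proposition does not use \eqref{U}.

\begin{proposition}\label{twist}
Let $F\ne0$ be a cusp form on $\cG(\A)$, of any level, which is an eigenform at $p$ with a Satake parameter of absolute value at least $p^{k-1}$. Then $\xi F$ is not period-free for some character $\xi$ of $C$.
\end{proposition}
\begin{proof}
Choose $\lambda$ and $g$ with $F_\lambda(g)\ne0$, and consider the function $\Phi(h)=F_\lambda(\bm(1,h)g)$ on $[\cH_\lambda]$. By Lemma \ref{jacquet}, it transforms under $\cH_\lambda(\Q_p)$ by $\eta\circ\sn$. The space $\lambda^\perp$ has dimension at least three, and it is isotropic over $\Q_p$ because $V_{0,p}$ has Witt index at least two. By strong approximation, $\Phi$ is invariant under $\Spin(\lambda^\perp)(\A)$.

The rational spinor norms of $\SO(\lambda^\perp)$ are all of $\Q_{>0}$. So the kernel of $\cH_\lambda(\A)\to C$ is generated by $\cH_\lambda(\Q)$ and the image of $\Spin(\lambda^\perp)(\A)$. Thus $\Phi$ is a non-zero continuous function on a closed subgroup of $C$, and $\int\Phi\,\xi\ne0$ for some character $\xi$ of $C$. This means that $B_\lambda(\xi F)(g)\ne0$. It also forces $\xi_p=\eta\circ\sn$ on $\cH_\lambda(\Q_p)$, and hence on $\cG(\Q_p)$, since the two groups have the same determinants and spinor norms. So $\xi F$ is an eigenform at $p$ with $p^{k-1}$ as a Satake parameter. Now apply Proposition \ref{key}.
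\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We saw in \eqref{satake} that (a) implies (b), and (b) clearly implies (c). Assume (c). The period-free subspace of $\cS(\Gamma,\nu)$ is stable under the Hecke algebra at $p$, and so is its orthogonal complement. By Proposition \ref{complement}, it suffices to show that a non-zero eigenform $F$ satisfying (c) is not period-free.

By Proposition \ref{twist}, $\Per_{\xi F}(w)\ne0$ for some $\xi$ and $w$. Since $F$ is $K$-invariant, $\xi$ is trivial on the stabilizer of $w_\ell$ in $K_\ell$, for each prime $\ell$. By Lemma \ref{orbit}, this stabilizer is conjugate to that of a vector $\lambda+az+z'$ with $\lambda\in L_{0,\ell}'$. For $x\in L_{0,\ell}$, the vector $x-(x,\lambda)z\in L_\ell$ is orthogonal to $\lambda+az+z'$ and has norm $Q(x)$. If $Q(x)$ is a unit, the reflection in this vector lies in $K_\ell$.

By \eqref{U}, $\xi$ is therefore trivial on the image of $\{\pm1\}\times\Z_\ell^\times$ for every $\ell$. These images generate a dense subgroup of $C$. So $\xi=1$, and $F$ is not period-free.
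\end{proof}

\section{CAP forms on \texorpdfstring{$\OO(1,5)$}{O(1,5)}}\label{sec-cap}

Let $L_0=\cO$ with the reduced norm. Then $k=2$, the character $\chi_V$ is trivial, and \eqref{U} holds.

\subsection{A basis of the Maass space}

\begin{proof}[Proof of Theorem \ref{thm3}(1)]
The lift is equivariant for $\OO(\hat L)=\OO(L)K$, which acts on $S(\rho,\nu)$ through $D$. By Theorem \ref{thm1}, the space in question is isomorphic to the space of $\OO(\hat L)$-invariant $f$ with cuspidal lift.

For $p\mid d_B$, the $p$-part $D_p$ of $D$ is an anisotropic plane over $\mathbb F_p$. The elements of norm one in $\cO_p$ act transitively on its vectors of each given norm. So the invariants in $\C[D_p]$ are the functions of $Q(\mu)$. They form a representation of $\SL_2(\mathbb F_p)$ of dimension $p$, in which $e_0$ is fixed by the Borel subgroup. It is generated by $e_0$, because the Fourier transform of $e_0$ has a non-zero component in each of the $p$ eigenlines of the unipotent subgroup. The representation induced from the trivial character of the Borel subgroup is the sum of the trivial and Steinberg representations. Hence our space is the Steinberg representation $\mathrm{St}_p$.

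Thus the invariant $f$ are those with values in the irreducible representation $\bigotimes_{p\mid d_B}\mathrm{St}_p$. By Frobenius reciprocity, $f\mapsto f_0$ identifies them with the Maass cusp forms of weight $2$ for $\Gamma_0(d_B)$ whose trace to $\Gamma_0(d_B/p)$ vanishes for every $p\mid d_B$. By Schur orthogonality, the inverse map is a multiple of
\begin{equation}\label{average}
f_0\longmapsto\sum_{\gamma\in\Gamma_0(d_B)\backslash\SL_2(\Z)}(f_0|\gamma)\,\rho(\gamma)^{-1}e_0 .
\end{equation}
A cuspidal representation $\sigma$ of $\mathrm{PGL}_2(\A)$ contains such an $f_0$ exactly when it is generated by a Maass newform, or a holomorphic newform of weight $2$, of level $M\mid d_B$. In that case $f_0$ is unique up to a scalar. Indeed, the Iwahori invariants of $\sigma_p$ form a line of trace zero if $p\mid M$, and a plane containing one line of trace zero if $p\mid d_B/M$. Let $f_\sigma$ be the corresponding vector valued form and $F_\sigma$ its lift.

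It remains to decide cuspidality for holomorphic forms. Since $L$ is maximal, $\cG(\A_f)=\cP(\A_f)\OO(\hat L)$. By Proposition \ref{lift} and \eqref{average}, $F_f$ is cuspidal if and only if $f_0$ is orthogonal to the $e_0$-components of all $\vartheta_h$. These are the theta series of the lattices in the genus of $\cO$, that is, of the ideals of the maximal orders of $B$ with their normalized norm forms. By Eichler's theorem \cite{Ei}, they span the sum of one Eisenstein series and the space of newforms of weight $2$ and level $d_B$. So $F_f$ is cuspidal exactly when $f$ has no component $f_\sigma$ with $\sigma$ holomorphic of level $d_B$.
\end{proof}

\begin{remark}
The lift in \cite{NPW} starts from a form of weight $0$ and applies the operator $\mathcal L_D$ analogous to \eqref{average}. Replacing $\tau$ by $-\bar\tau$ and raising the weight to $2$ identifies it, up to a constant, with our lift for $\nu=\sqrt{-1}\,r$ in the notation there. One sees this by comparing \eqref{maass} with their Fourier expansion. Since $\mathrm{St}_p$ has no invariant vector, $\mathcal L_D$ kills the forms of level $d_B/p$. So the injectivity in \cite[Theorem 7.1]{NPW} must be read for a fixed system of Atkin--Lehner signs, as in \cite[Theorem 1.1]{NPW}. The Atkin--Lehner eigenforms belonging to one old class have proportional lifts.
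\end{remark}

\subsection{The cuspidal representations}

\begin{proof}[Proof of Theorem \ref{thm3}(2)--(4)]
For $p\nmid M$, the restriction of $\sigma_p$ to $\SL_2(\Q_p)$ is made of constituents of $\Ind(\beta)$ with $\beta(p)=\alpha_p^2$. For $p\mid M$ it is the Steinberg representation, for which $\beta(p)=p^{\pm1}$. So \eqref{satake} gives the Satake parameters of $F_\sigma$ at $p\nmid d_B$.

Suppose that $F\in\cS_B$ has the same eigenvalues as $F_\sigma$ at almost all primes. By Theorem \ref{thm2}, each of its Laplace eigencomponents is a lift. So $F$ is a combination of forms $F_{\sigma'}$ with $\mathrm{Ad}\,\sigma'_p\simeq\mathrm{Ad}\,\sigma_p$ for almost all $p$. By \cite[Theorem 4.1.2]{Ram}, such a $\sigma'$ is a twist of $\sigma$ by a character, necessarily quadratic or trivial. Both conductors are square-free, so the character is unramified everywhere and $\sigma'=\sigma$. Thus $F\in\C F_\sigma$.

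The Hecke operators at $p\mid d_B$ commute with the others, so they preserve the line $\C F_\sigma$. By (T3) with $j=r=1$, the representation of $\cG(\Q_p)$ generated by $F_\sigma$ has the parameters $\beta(p)^{\pm1}$. By \cite[Section 8.1.3]{NPW}, the eigenvalue of $C_1^{(1)}$ is then
\[
p^2\big(\beta(p)+\beta(p)^{-1}\big)+p^2-1.
\]
This proves (2).

Being a spherical eigenform at every place, $F_\sigma$ generates an irreducible representation. A second copy of it in the cuspidal spectrum would give a second form in $\cS_B$ with the same eigenvalues, which we have excluded. Any two maximal orders of $B$ are locally conjugate, so the corresponding groups $\OO(\hat L)$ are conjugate in $\cG(\A_f)$. By the uniqueness just proved, the two forms $F_\sigma$ are right translates of each other, up to a scalar. This proves (3).

Let $F$ be as in (4). By (1) and (3) it is not a lift. Take an irreducible constituent of the representation generated by its restriction to $\SO(V)(\A)$. By \cite{LS}, this constituent occurs in the restriction of a unitary cuspidal representation of
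\[
\mathrm{GSO}(V)\simeq\big(\GL_2(B)\times\GL_1\big)/\{(t,t^{-2})\}.
\]
Write that representation as $\Pi'\boxtimes\eta$. The Jacquet--Langlands correspondence \cite{BR} gives a representation $\Pi$ in the discrete spectrum of $\GL_4(\A)$ with $\Pi_p\simeq\Pi'_p$ for $p\nmid d_B$. At almost all $p$, the Satake parameters of $F$ are those of $\wedge^2\Pi_p\otimes\eta_p^{-1}$.

If $\Pi$ is not cuspidal, then by \cite{MW} it is a character or the Langlands quotient of $\sigma'|\cdot|^{1/2}\times\sigma'|\cdot|^{-1/2}$, with $\sigma'$ unitary and cuspidal on $\GL_2$. In both cases $\wedge^2\Pi_p$ has a parameter of absolute value at least $p$. Then $F$ is a lift by Theorem \ref{thm2}, a contradiction. So $\Pi$ is cuspidal.
\end{proof}

\end{document}
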